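\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\disc}{\operatorname{disc}}

\begin{document}
\title{The maximum of the Igusa cusp form of weight ten}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the maximum of the Petersson norm of the Igusa cusp form $\chi_{10}$ and prove that it is attained only at the Bolza curve $y^2=x^5-x$. This confirms a numerical finding of Klein, Kokotov and Korotkin. Equivalently, among curves of genus two the Bolza curve is the unique maximizer of the determinant of the Laplacian in the Bergman metric, and the unique minimizer of Zhang's $\lambda$-invariant. As an application we obtain the optimal lower bound for the Faltings height of a genus two curve in terms of its discriminant. The main step is to deduce from the critical point equations that an extremal curve has an automorphism of order three.
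\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Petersson norm $(\Im\tau)^6|\eta(\tau)|^{24}$ of the modular discriminant governs both the determinant of the Laplacian on a flat torus and the archimedean part of the height of an elliptic curve. Its maximum is attained at the hexagonal torus (cf. \cite{OPS}), and for this reason the elliptic curve with $j=0$ has the least Faltings height \cite{De}.

Our purpose is to solve the corresponding extremal problem in genus two. Let $\mathbb H_2$ be the Siegel upper half space of degree two, and write $Y=\Im\Omega$ for $\Omega\in\mathbb H_2$. The Igusa cusp form and its Petersson norm are
\[
\chi_{10}(\Omega)=2^{-12}\prod_{m\ \mathrm{even}}\theta[m](\Omega)^2,\qquad
\|\chi_{10}\|(\Omega)=(\det Y)^5|\chi_{10}(\Omega)|,
\]
where the product runs over the ten even theta constants. The norm is invariant under $Sp(4,\mathbb Z)$ and is positive exactly at the period matrices of genus two curves. It attains a maximum, because $\chi_{10}$ is a cusp form.

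Klein, Kokotov and Korotkin \cite{KKK} proved that the curves $y^2=x^5-x$, $y^2=x^5-1$ and $y^2=x^6-1$ are critical points of $\|\chi_{10}\|$. Their numerical search of the fundamental domain found one more critical point, and indicated that the absolute maximum is at $y^2=x^5-x$, the \emph{Bolza} (or Burnside) \emph{curve}. We know of no proof of this in the literature. The difficulty is that the function is very flat on a domain of real dimension six, and is not concave there.

\begin{theorem}\label{main}
Let $\gamma=\Gamma(\frac18)\Gamma(\frac38)$. For every $\Omega\in\mathbb H_2$,
\[
\|\chi_{10}\|(\Omega)\le 2^{-49}\pi^{-30}\gamma^{20}=2.355\ldots\times10^{-5}.
\]
Equality holds if and only if $\Omega$ is a period matrix of the Bolza curve.
\end{theorem}

The norm $\|\chi_{10}\|$ has several geometric meanings, and each gives a reformulation.

\begin{corollary}\label{geom}
{\ }
\begin{itemize}
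\item[(1)] Among compact Riemann surfaces of genus two, the Bolza curve is the unique maximizer of the determinant of the Laplacian in the Bergman metric.
\item[(2)] It is the unique minimizer of Zhang's invariant $\lambda$ \cite{Zh}, and the minimum is
\[
\lambda_B=\tfrac{29}{10}\log2+\log\pi-2\log\gamma=-2.6101\ldots
\]
\item[(3)] Every complex binary sextic $f$ with $\disc f\ne0$ satisfies
\[
\iint_{\mathbb C^2}\frac{|u-v|^2}{|f(u,1)f(v,1)|}\,dA(u)\,dA(v)
\le 2^{-22/5}\pi^{-2}\gamma^4\,|\disc f|^{-1/5}.
\]
Equality holds if and only if the roots of $f$ are a M\"obius image of the vertices of a regular octahedron.
\end{itemize}
\end{corollary}

Another motivation comes from Arakelov theory. Let $X$ be a semistable curve of genus two over a number field $K$. Its discriminant is $\mathfrak D=\prod_{\mathfrak p}\mathfrak p^{\delta_0+2\delta_1}$, where $\delta_0$ and $\delta_1$ count the non-separating and the separating nodes in the geometric fiber at $\mathfrak p$ of the minimal regular model. We normalize the Faltings height $h_F$ by the inner product $\frac i2\int\omega\wedge\overline{\omega'}$.

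\begin{corollary}\label{height}
We have
\[
h_F(X)\ge\frac{\log N\mathfrak D}{10\,[K:\mathbb Q]}+\lambda_B,
\]
with equality if and only if $X$ is isomorphic to the Bolza curve over $\overline K$.
\end{corollary}

\begin{remark}
Bost, Mestre and Moret-Bailly \cite{BMM} computed $h_F=-2.5972\ldots$ for $y^2+y=x^5$. So Corollary \ref{height} locates the infimum of the stable Faltings height of genus two curves to within $0.013$. Theorem \ref{main} also gives $\delta>-17.37$ for Faltings' invariant in genus two (see Appendix A). The results of Wilms \cite{W1,W2} give $\delta>-20.09$, and the value at the Bolza curve is $-16.826\ldots$ \cite{Pi}. We do not decide whether the Bolza curve minimizes $\delta$, nor whether the list of critical points in \cite{KKK} is complete.
\end{remark}

The proof uses the classical Selling coordinates
\[
\Omega=\begin{pmatrix}z_2+z_3&z_3\\ z_3&z_1+z_3\end{pmatrix},\qquad
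x_j=e^{2\pi iz_j},\qquad r_j=|x_j|=e^{-t_j}.
\]
We always write
\[
s=t_1+t_2+t_3,\quad \Delta=t_1t_2+t_2t_3+t_3t_1=4\pi^2\det Y,\quad T=\frac{\Delta}{t_2+t_3}.
\]
Call $\Omega$ \emph{reduced} if it maximizes $\det Y$ in its $Sp(4,\mathbb Z)$-orbit and $t_1\ge t_2\ge t_3\ge0$. By the reduction theories of Siegel and Minkowski, every orbit contains a reduced point. A \emph{maximum point} will mean a reduced point at which $\|\chi_{10}\|$ attains its maximum. The central result is the following statement on critical points.

\begin{theorem}\label{sym}
Let $\Omega$ be a reduced critical point of $\log\|\chi_{10}\|$ with $T\le4.7$. Then $x_1=x_2=x_3$.
\end{theorem}

Section 2 collects facts on the expansion of $\chi_{10}$ and on reduced points. In Section 3 we show that maximum points satisfy $T<4.7$. Theorem \ref{sym} is proved in Section 4. Section 5 treats the locus $x_1=x_2=x_3$ by a concavity argument and completes the proof of Theorem \ref{main}. The corollaries are derived in Appendix A. Every numerical inequality below comes from evaluating an explicit expression at finitely many stated points, and can be checked with a calculator.

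\section{The product expansion and reduced points}

For $k\in\mathbb Z_{\ge0}^3$ put $|k|=k_1+k_2+k_3$, $x^k=x_1^{k_1}x_2^{k_2}x_3^{k_3}$ and $r^k=|x^k|$. For $v\in\mathbb R^3$, let $v'$ be its orthogonal projection to the plane $v_1+v_2+v_3=0$, and let $\|v'\|$ be the Euclidean length. Define
\[
D(k)=2(k_1k_2+k_2k_3+k_3k_1)-k_1^2-k_2^2-k_3^2=\tfrac13|k|^2-2\|k'\|^2 .
\]
Let $\phi_{0,1}=\sum c(4n-l^2)q^n\zeta^l$ be the weak Jacobi form of weight $0$ and index $1$. Then $c(D)=0$ for $D<-1$, and
\[
\begin{array}{c|ccccccc}
D&-1&0&3&4&7&8&12\\ \hline
c(D)&1&10&-64&108&-513&808&4016
\end{array}
\]
We need two known results.

\medskip
\noindent\textbf{Theorem A.} (Gritsenko--Nikulin \cite{GN}) \emph{If all $t_j$ are large, then}
\[
\chi_{10}=\pm x_1x_2x_3P(x)^2,\qquad P(x)=\prod_{k\ne0}(1-x^k)^{c(D(k))}.
\]

\noindent\textbf{Theorem B.} (Rademacher expansion; see \cite{DMMV} and \cite[\S2.2]{DGM}) \emph{For $D>0$ with $D\equiv0,3\bmod4$,
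\[
c(D)=2\pi D^{-3/4}\sum_{m\ge1}\frac{K_m(D)}{m}\,I_{3/2}\Big(\frac{\pi\sqrt D}{m}\Big),
\]
where the generalized Kloosterman sums satisfy $|K_1(D)|=2^{-1/2}$ and $|K_m(D)|\le m$.}
\medskip

We write
\[
h(x)=-\log P(x)=\sum_{k\neq0}w_kx^k,\qquad w_k=\sum_{d\mid k}\frac1d\,c\Big(\frac{D(k)}{d^2}\Big).
\]
The coefficient $w_k$ is symmetric in $k_1,k_2,k_3$. Up to permutation, its nonzero values for $|k|\le6$ are
\begin{equation}\label{coeff}
\begin{array}{c|ccccccccc}
k&n00&110&210&111&220&211&320&311&221\\ \hline
w_k&1/n&10&1&-64&15&108&1&-64&-513\\[4pt]
k&420&411&330&321&222\\ \hline
w_k&1/2&10&40/3&808&3984
\end{array}
\end{equation}

\begin{lemma}\label{tail}
We have $|w_k|\le1.2\,e^{\pi\sqrt D}/D$ if $D=D(k)\ge3$, and $|w_k|\le10|k|$ otherwise. If all $t_j\ge2.1$ and
\[
\mu=\exp\Big(\frac{\pi}{\sqrt3}-\frac s3+\frac{\|t'\|^2}{9.76}\Big)<1,
\]
then
\begin{equation}\label{tailsum}
\sum_{|k|\ge7}\Big(\frac{|k|}2+\|k'\|^2\Big)|w_k|r^k\le\frac{1.63\,\mu^7}{1-\mu}+10^{-5}.
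\end{equation}
\end{lemma}

\begin{proof}
The function $u^{-3/2}I_{3/2}(u)$ is increasing, and $I_{3/2}(u)\le e^u/\sqrt{2\pi u}$. So Theorem B gives
\[
|c(D)|\le\frac{e^{\pi\sqrt D}}{D}\big(1+9.2\,e^{-\pi\sqrt D/2}\big).
\]
This is at most $1.15\,e^{\pi\sqrt D}/D$ for $D\ge7$, and the latter bound holds for $D=3,4$ by inspection. Since $D\ge3d^2$, the divisors $d\ge2$ enlarge it by a factor of at most $1+\sum_{d\ge2}de^{-5.44(d-1)}<1.01$. The case $D\le0$ is clear.

Let $n=|k|\ge7$, and suppose that $x^k$ is not a power of a single variable. We claim that
\begin{equation}\label{gauss}
|w_k|\le\frac{3.6}{n^2}\exp\Big(\frac{\pi n}{\sqrt3}-\frac{3.44}{n}\|k'\|^2\Big).
\end{equation}
For $D\ge3$ this follows from three facts: $u^{-2}e^{2u/\sqrt3}$ increases for $u\ge\sqrt3$; $n/\sqrt3-\sqrt D\ge\sqrt3\|k'\|^2/n$; and $\pi\sqrt3-2>3.44$. If $D\le0$ and $w_k\ne0$, then $D=0$ or $D=-d^2$ with $d\le n/3$. Hence $\|k'\|^2\le2n^2/9$, and the right side of (\ref{gauss}) exceeds $10n$.

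Next, $(\frac n2+\|k'\|^2)e^{-\|k'\|^2/n}\le ne^{-1/2}$. For fixed $n$ the vectors $k'$ lie in a coset of the lattice $A_2$, of covolume $\sqrt3$. Completing the square and applying Poisson summation, we obtain
\[
\sum_{|k|=n}e^{-2.44\|k'\|^2/n-k'\cdot t'}\le0.744\,n\,e^{n\|t'\|^2/9.76}.
\]
Thus these $k$ contribute at most $1.63\mu^n$ to (\ref{tailsum}). The powers of a single variable contribute at most $3\sum_{n\ge7}(\frac12+\frac{2n}3)e^{-2.1n}<10^{-5}$.
\end{proof}

\begin{lemma}\label{red}
Let $\Omega$ be reduced.
\begin{itemize}
\item[(i)] $|z_i+z_j+n|\ge1$ for $i\ne j$ and $n\in\mathbb Z$. In particular, $t_2+t_3\ge\sqrt3\pi>5.44$ and $\Delta\ge\frac94\pi^2$.
\item[(ii)] If $T\le4.7$, then $t_2+t_3\ge5.68$.
\end{itemize}
\end{lemma}

\begin{proof}
Integral translations and the action of $GL(2,\mathbb Z)$ preserve $\det Y$, and the latter realizes all permutations of the $z_j$. The transformation
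\begin{equation}\label{inv}
\begin{pmatrix}\tau&v\\v&w\end{pmatrix}\mapsto
\begin{pmatrix}-1/\tau&v/\tau\\v/\tau&w-v^2/\tau\end{pmatrix}
\end{equation}
divides both $\det Y$ and $Y_{11}$ by $|\tau|^2$. This gives (i), since $\Delta\ge\frac34(t_2+t_3)^2$.

For (ii), write $\tau=z_2+z_3=a+iy$, where we may assume $0\le a\le1$. Suppose on the contrary that $t_2+t_3<5.68$, so that $\frac{\sqrt3}2\le y\le0.9041$. Put
\[
b=0.7481>\frac T{2\pi}=\frac{\det Y}{Y_{11}},\qquad a_0=\sqrt{1-y^2},\qquad n_0=2-2a_0 .
\]
Then $a_0\le a\le1-a_0$ by (i), and $y-bn_0>0$. Write $z_3=\beta_1\tau+\beta_2$ with $\beta_1,\beta_2$ real, and let $\langle\beta\rangle$ be the distance from $\beta$ to $\mathbb Z$. As $0\le\beta_1\le\frac12$ and $y\le Y_{22}\le b+\beta_1^2y$, we have
\[
\sqrt y\,\langle\beta_1\rangle\ge\sqrt{y-b}.
\]

Let $(\omega,\beta)$ be $(\tau,\beta_2)$ or $(\tau-1,\beta_1+\beta_2)$, and let $n=|\omega|^2\in[1,n_0]$. Replace $\tau$ by $\omega$ and apply (\ref{inv}). After a unimodular substitution and a translation we reach a matrix $\tilde\Omega$ with
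\[
\det\tilde Y=\frac{\det Y}n,\qquad |\Re\tilde\Omega_{22}|\le\frac12,\qquad
\Im\tilde\Omega_{22}\le b+\frac{\langle\beta\rangle^2y}{n}.
\]
Maximality of $\det Y$ forces $n|\tilde\Omega_{22}|^2\ge1$. Therefore
\[
\sqrt y\,\langle\beta\rangle\ge\psi(n):=\Big(\sqrt{n-n^2/4}-bn\Big)^{1/2}.
\]
On $[1,n_0]$ the function $\psi$ is concave and decreasing, and $\psi(n_0)^2=y-bn_0$. Hence $\psi(|\tau|^2)+\psi(|\tau-1|^2)$ is concave in $a$, and so it is at least its endpoint value $\psi(1)+\psi(n_0)$. Since $\langle\beta_1\rangle+\langle\beta_2\rangle+\langle\beta_1+\beta_2\rangle\le1$, we get
\[
\sqrt{y-b}+\sqrt{\tfrac{\sqrt3}2-b}+\sqrt{y-bn_0}\le\sqrt y<0.951 .
\]
The left side is concave in $y$. It exceeds $1.03$ at $y=\frac{\sqrt3}2$ and $0.955$ at $y=0.9041$, a contradiction.
\end{proof}

We have $k\cdot t\ge\sqrt{D(k)\Delta}$ whenever $D(k)\ge0$. By Lemma \ref{tail}, the product $P$ therefore converges locally uniformly on the convex set where $t_j\ge0$ and $\Delta>\pi^2$. So Theorem A holds at all reduced points, and there
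\begin{equation}\label{Phi}
\Phi:=\tfrac12\log\|\chi_{10}\|+5\log2\pi=\tfrac52\log\Delta-\tfrac12s+\log|P(x)| .
\end{equation}

\begin{lemma}\label{bolza}
Let $M=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$ and $\Omega_B=\frac{-1+i\sqrt2}3M$. Then $\Omega_B$ is a period matrix of the Bolza curve and a critical point of $\Phi$. Moreover,
\[
\|\chi_{10}\|(\Omega_B)=2^{-49}\pi^{-30}\gamma^{20},\qquad \Phi(\Omega_B)=3.86125\ldots
\]
\end{lemma}

\begin{proof}
The classical period matrix \cite{Bo} has entries $\tau=w=\frac{1+i\sqrt2}2$ and $v=\frac12$. The map (\ref{inv}) sends it to $\Omega_B$, up to a translation and the sign of the off-diagonal entry. Criticality is proved in \cite{KKK}. It holds because the automorphism $(x,y)\mapsto(ix,e^{\pi i/4}y)$ acts on the cotangent space, which is spanned by $x^jdx^2/y^2$ for $j=0,1,2$, with eigenvalues $i,-1,-i$.

For a curve $y^2=f(x,1)$, let $G$ be the matrix with entries $\int_{\mathbb C}x^j\bar x^l|f(x,1)|^{-1}dA$, $j,l\in\{0,1\}$. Let $\mathcal A$ be the matrix of $a$-periods of $dx/y$ and $x\,dx/y$. Thomae's formula gives $\prod|\theta[m]|^2=(2\pi)^{-20}|\det\mathcal A|^{10}|\disc f|$, and the bilinear relations give $|\det\mathcal A|^2\det Y=4\det G$. Thus
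\begin{equation}\label{thomae}
\|\chi_{10}\|=2^{-22}\pi^{-20}|\disc f|\,(\det G)^5 .
\end{equation}
For $x^5-x$ we have $|\disc f|=2^8$, and $G$ is scalar by symmetry. The substitution $u=x^4$ turns its diagonal entry into a complex beta integral:
\[
\frac14\int_{\mathbb C}\frac{dA}{|u|^{7/4}|1-u|}
=\frac\pi4\,\frac{\Gamma(\frac18)\Gamma(\frac38)}{\Gamma(\frac78)\Gamma(\frac58)}=2^{-7/2}\pi^{-1}\gamma^2 .
\]
The stated values follow.
\end{proof}

\section{Location of maximum points}

The goal of this section is the following bound.

\begin{theorem}\label{loc}
Every maximum point satisfies $T<4.7$.
\end{theorem}

In this section we put
\[
L=t_2+t_3,\quad \xi=\tfrac12(t_2-t_3),\quad q=x_2x_3,\quad P_0=P(0,x_2,x_3),
\]
so that $T=t_1+L/4-\xi^2/L$. At a critical point $\Phi=\Phi+\partial\Phi/\partial t_1$, and in this sum all terms linear in $x_1$ cancel. More precisely, (\ref{Phi}) gives
\begin{equation}\label{euler}
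\Phi+\frac{\partial\Phi}{\partial t_1}=F(T)+J+\Re\sum_{k_1\ge2}(k_1-1)w_kx^k,
\end{equation}
where
\[
F(T)=\frac52\log T-\frac T2+\frac5{2T}-\frac12,\qquad
J=j(L)-\frac{\xi^2}{2L}+\log|P_0|,
\]
and $j(L)=\frac52\log L-\frac38L$.

\begin{lemma}\label{rem}
If $\Omega$ is reduced and $T\ge4.7$, then
\[
\Sigma:=\sum_{k_1\ge2}(k_1-1)|w_k|r^k\le0.004.
\]
\end{lemma}

\begin{proof}
The point $t$ lies in the polyhedron
\[
t_1\ge t_2\ge t_3\ge0,\qquad L\ge5.44,\qquad t_1+L/4\ge4.7.
\]
Since $\Sigma$ is convex in $t$ and decreasing in each $t_j$, it suffices to consider the four vertices
\[
(\tfrac{47}{15},\tfrac{47}{15},\tfrac{47}{15}),\quad(3.34,2.72,2.72),\quad(3.34,3.34,2.1),\quad(5.44,5.44,0).
\]
At the first three we sum the terms with $|k|\le6$ using (\ref{coeff}). For the other terms we use (\ref{tailsum}) and $k_1-1\le\frac23(\frac{|k|}2+\|k'\|^2)$. The resulting bounds are
\[
0.00194+0.00016,\qquad0.00215+0.00083,\qquad0.00245+0.00149 .
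\]
At the last vertex we group the terms by $\nu=k_1+k_2$. Here $D(k)=4k_1k_2-(k_3-\nu)^2\le\nu^2$, and $w_k=0$ for $k_3>2\nu$. Computing the cases $\nu=2,3$ directly and using Lemma \ref{tail} for the others, we find
\[
\Sigma\le18e^{-10.88}+2084e^{-16.32}+1.2\sum_{\nu\ge4}\nu e^{(\pi-5.44)\nu}<0.0011.\qedhere
\]
\end{proof}

\begin{lemma}\label{J}
Let $\Omega$ be reduced. Then $J\le2.3052$ if $\xi\le0.9$, and $J\le2.3146$ if $\xi\ge0.9$.
\end{lemma}

\begin{proof}
Recall that $L\ge5.44$, so $|q|=e^{-L}\le0.00434$. By definition,
\begin{equation}\label{P0}
P_0=\prod_{n\ge1}(1-q^n)^{10}(1-q^{n-1}x_2)(1-q^{n-1}x_3).
\end{equation}

\textbf{Case 1.} $\xi\le0.9$.

Put $\sigma=x_2+x_3$ and $p=r_2^2+r_3^2=2|q|\cosh2\xi$. Then $|\sigma|\le0.19$ and $p\le0.027$. By the Jacobi triple product,
\[
P_0=\big(1-\sigma+q(x_2^2+x_3^2)-q^3(x_2^3+x_3^3)+\cdots\big)\prod_{n\ge1}(1-q^n)^9 .
\]
Hence $\log|P_0|\le\log|1-\sigma|-9\Re q+0.1|q|$. We now use
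\[
\log|1-\sigma|\le\frac{\log1.2}2+\frac{|1-\sigma|^2-1.2}{2.4},
\]
together with $|\sigma|^2\le p+2|q|$ and $(\Re\sigma)^2\le|x_2+\bar x_3|^2=p+2\Re q$. The resulting bound is quadratic in $\Re\sigma$, and maximizing it gives
\begin{equation}\label{J1}
J\le0.04641+j(L)+e^{-L}(9.84\cosh2\xi+0.94)-\frac{\xi^2}{2L}.
\end{equation}
The right side is convex in $\xi^2$, so we only need to consider $\xi=0$ and $\xi=0.9$.

The function $j(L)+10.78e^{-L}$ is concave for $L\ge5.44$. Its maximum lies in $[6.34,6.35]$ and is less than $2.25873$. This settles $\xi=0$. Passing to $\xi=0.9$ adds at most $20.74e^{-L}-0.405/L$, which is negative for $L\ge5.7$. For $\xi=0.9$ and $5.44\le L\le5.7$, the right side of (\ref{J1}) decreases in $L$ and is less than $2.3033$ at $L=5.44$.

\textbf{Case 2.} $0.9\le\xi\le L/2$.

Now $r_2\le0.0268$, and (\ref{P0}) gives
\[
\log|P_0|\le\log|1-x_3|+r_2|1+10x_3|+r_2r_3^2+0.001 .
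\]
Let $m=\max\{1,10r_3-1\}$, and bound $|1+10x_3|$ by $(m^2+|1+10x_3|^2)/(2m)$. For fixed $r_3$, the resulting expression decreases in $\Re x_3$, because $10r_2(1+r_3)^2<1$. Evaluating it at $x_3=-r_3$, we obtain
\[
\log|P_0|\le\log(1+r_3)+r_2(m+r_3^2)+0.001,
\]
and $r_2(m+r_3^2)\le\max\{1.04r_2,10|q|\}$.

The function $\log(1+r_3)-\xi^2/(2L)$, where $r_3=e^{\xi-L/2}$, decreases in $\xi$. Indeed, its derivative is convex on $[0.9,L/2]$ and nonpositive at both ends. Therefore
\[
J\le j(L)-\frac{0.405}L+\log(1+e^{0.9-L/2})+\max\{1.04e^{-0.9-L/2},10e^{-L}\}+0.001 .
\]
The right side decreases in $L$. To see this, note that the derivative of $j(L)-0.405/L$ is decreasing, and negative for $L\ge6.83$. On the five intervals with endpoints $5.44,\,5.6,\,5.8,\,6,\,6.3,\,6.83$ it is at most $0.099$, $0.085$, $0.069$, $0.053$, $0.033$ respectively. On the same intervals the derivative of the other terms is at most $-0.101$, $-0.089$, $-0.079$, $-0.066$, $-0.037$. Finally, the value at $L=5.44$ is less than $2.3146$.
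\end{proof}

\begin{proof}[Proof of Theorem \ref{loc}]
Suppose that a maximum point has $T\ge4.7$. The function $F$ decreases on $[4,\infty)$, with $F(4.7)<1.5509$ and $F(4.83)<1.5398$. If $\xi\le0.9$, then (\ref{euler}) and Lemmas \ref{rem}--\ref{J} give
\[
\Phi\le1.5509+2.3052+0.004=3.8601.
\]
If $\xi\ge0.9$, then $t_1\ge t_2$ implies $T\ge\frac34L+\xi-\xi^2/L>4.83$, and so
\[
\Phi\le1.5398+2.3146+0.004=3.8584.
\]
Both bounds contradict $\Phi\ge\Phi(\Omega_B)>3.8612$.
\end{proof}

\section{Symmetry of critical points}

Here we prove Theorem \ref{sym}. Let $\Omega$ be reduced with $T\le4.7$. We now compare $x_1$ with $x_3$, so we change notation and put
\[
L=t_1+t_3,\qquad\xi=\tfrac12(t_1-t_3),\qquad q=x_1x_3,\qquad\kappa=\frac5{2\Delta}.
\]
We have $T=L-t_3^2/(t_2+t_3)$, and $t_2+t_3\ge\max\{5.68,2t_3\}$ by Lemma \ref{red}. Hence
\begin{equation}\label{xi}
0\le\xi\le\xi_+(L):=\min\Big\{\frac L2-\sqrt{5.68(L-4.7)},\ 9.4-1.5L\Big\}.
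\end{equation}
In particular $5.68\le L\le\frac{94}{15}$, $\xi<0.49$ and $t_1=L/2+\xi\le3.33$. The function $\xi_+$ is decreasing.

Since $h$ is symmetric, the function
\[
W=\frac{x_1x_3}{x_3-x_1}\Big(\frac{\partial h}{\partial x_1}-\frac{\partial h}{\partial x_3}\Big)
\]
is holomorphic. The next lemma compares it with its leading term.

\begin{lemma}\label{W}
We have $|W-9q|\le110\,e^{-s}$.
\end{lemma}

\begin{proof}
By (\ref{coeff}), the terms of $h$ of degree at most $4$ contribute
\[
q\big(9-66x_2+78x_2^2+108x_2(x_1+x_3)+29q-x_1^2-x_3^2\big)
\]
to $W$. In general $q^m$ contributes $mq^m$, and for $l\ge1$ the polynomial $q^m(x_1^l+x_3^l)$ contributes
\[
q^m\Big(m(x_1^l+x_3^l)-l\sum_{i=1}^{l-1}x_1^ix_3^{l-i}\Big).
\]
This has modulus at most $(m+\binom l2)|q|^m(r_1^l+r_3^l)$. Put
\[
\omega(k)=\min\{k_1,k_3\}+\binom{|k_1-k_3|}2\le\frac{|k|}2+\|k'\|^2 .
\]
Then $e^s|W-9q|\le S_1+S_2+S_3$, where
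\begin{gather*}
S_1=66+78r_2+108(r_1+r_3)+(29r_1r_3+r_1^2+r_3^2)/r_2,\\
S_2=e^s\sum_{|k|=5,6}\omega(k)|w_k|r^k,\qquad S_3=e^s\sum_{|k|\ge7}\omega(k)|w_k|r^k .
\end{gather*}
These functions are convex in $t$, and $t$ lies in the tetrahedron $t_3\le t_2\le t_1\le3.33$, $t_2+t_3\ge5.68$. At its vertices, (\ref{coeff}) and (\ref{tailsum}) give the upper bounds
\[
\begin{array}{c|ccc}
t&S_1&S_2&S_3\\ \hline
(2.84,2.84,2.84)&85.0&11.4&9.8\\
(3.33,3.33,2.35)&86.1&10.1&7.7\\
(3.33,2.84,2.84)&81.9&8.0&5.4\\
(3.33,3.33,3.33)&77.7&3.9&1.4
\end{array}
\]
Each row has sum less than $110$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
Assume that $x_1\ne x_3$. We reach a contradiction in three steps.

\medskip
\textbf{Step 1.} We show that $W/\kappa$ lies on an explicit circle.

By (\ref{Phi}), the critical point equations are
\[
x_j\frac{\partial h}{\partial x_j}=-g_j,\qquad g_j:=\kappa(s-t_j)-\tfrac12\in\mathbb R .
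\]
Inserting them into the definition of $W$ gives
\[
x_3(g_1+W)=x_1(g_3+W),\qquad g_3-g_1=2\kappa\xi .
\]
So $A=(g_1+W)/\kappa$ satisfies $e^{2\xi}|A|=|A+2\xi|$. For $\xi>0$ this says that $A$ lies on the circle with center $\xi\coth2\xi-\xi$ and radius $\xi/\sinh2\xi$. For $\xi=0$, the assumption $x_1\neq x_3$ gives $A=0$, which lies on the limiting circle with center and radius $\frac12$. In both cases
\begin{equation}\label{circle}
\Big|d+\frac W\kappa\Big|=\frac{\xi}{\sinh2\xi}\ge\frac12-\frac{\xi^2}3,\qquad
d:=t_2+\frac L2-\frac\Delta5-\xi\coth2\xi .
\end{equation}

\textbf{Step 2.} We estimate all quantities in terms of $L$.

Write $9q/\kappa=pe^{i\alpha}$ with $p=3.6\,\Delta e^{-L}$. Since $\frac34(5.68)^2\le\Delta\le4.7L$, we have
\begin{equation}\label{p}
0.16\le p\le16.92\,Le^{-L}.
\end{equation}
Lemma \ref{red}-(i), applied to $z_1+z_3$, gives
\begin{equation}\label{alpha}
\cos\alpha\le\cos\sqrt{4\pi^2-L^2}.
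\end{equation}
From $\Delta=L^2/4-\xi^2+Lt_2$ we get two expressions for $d$:
\begin{align*}
d&=\frac L2-\frac{L^2}{20}-\frac{L-5}5\,t_2+\frac{\xi^2}5-\xi\coth2\xi\\
&=\frac L4-\frac{L-5}5\cdot\frac\Delta L+\frac{\xi^2}L-\xi\coth2\xi .
\end{align*}
Here $t_2\ge2.84$, $\Delta/L\le4.7$ and $\frac15\xi^2\le\xi\coth2\xi-\frac12\le\frac23\xi^2$. Therefore
\begin{equation}\label{d}
4.2-0.69L-0.51\,\xi_+(L)^2\le d\le2.34-0.068L-0.05L^2 .
\end{equation}
Both bounds decrease in $L$.

By Lemma \ref{W} and $\Delta\le s^2/3$, we have $|W-9q|/\kappa\le E(s):=\frac{44}3s^2e^{-s}$. The function $E$ is convex and decreasing in our range, and
\[
s\ge s_0(L,\xi):=\max\{L+2.84,\ 5.68+L/2+\xi\}.
\]
So (\ref{circle}) implies
\begin{equation}\label{final}
|d+pe^{i\alpha}|\ge B(L):=\frac12-\max_{0\le\xi\le\xi_+(L)}\Big(\frac{\xi^2}3+E(s_0(L,\xi))\Big).
\end{equation}
The function $B$ is increasing. The expression under the maximum increases for $\xi\le L/2-2.84$ and is convex beyond that point. So the maximum is attained at $\xi_+$ or at $\min\{\xi_+,L/2-2.84\}$.

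\medskip
\textbf{Step 3.} We check that (\ref{final}) is impossible.

Divide the range of $L$ into six intervals. Columns 2--4 of the following table are obtained by evaluating (\ref{p})--(\ref{d}) at the endpoints. The quantity $|d+pe^{i\alpha}|$ is convex in $(d,p)$ and monotone in $\cos\alpha$, so column 5 is obtained from the extreme values of $d$, $p$ and $\cos\alpha$. The last column is $B$ at the left endpoint.
\[
\begin{array}{c|c|c|c|c|c}
L&d&p\le&\cos\alpha\le&|d+pe^{i\alpha}|\le&B(L)\ge\\ \hline
{}[5.68,5.8]&[0.116,0.341]&0.329&-0.748&0.255&0.276\\
{}[5.8,5.9]&[0.070,0.264]&0.298&-0.556&0.267&0.297\\
{}[5.9,6.0]&[0.019,0.199]&0.274&-0.289&0.289&0.311\\
{}[6.0,6.1]&[-0.037,0.132]&0.252&0.065&0.293&0.322\\
{}[6.1,6.2]&[-0.084,0.065]&0.232&1&0.316&0.331\\
{}[6.2,\frac{94}{15}]&[-0.124,0]&0.213&1&0.337&0.354
\end{array}
\]
Every row contradicts (\ref{final}).

Thus $x_1=x_3$, and so $t_1=t_2=t_3$. Interchanging $z_1$ and $z_2$ then gives another reduced critical point with the same $T$. Hence also $x_2=x_3$.
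\end{proof}

\section{Concavity on the symmetric locus}

Up to translation, the points with $x_1=x_2=x_3=x$ are the matrices $zM$ with $x=e^{2\pi iz}$. They correspond to curves with an automorphism of order three (see \cite{KKK}). We first compute $\chi_{10}$ on this locus by the standard method of restriction to a modular curve (cf. \cite{PY}).

\begin{lemma}\label{eta}
Let $\Theta(x)=\sum_{m,n\in\mathbb Z}x^{m^2+mn+n^2}=1+6x+6x^3+6x^4+12x^7+\cdots$. Then
\[
P(x,x,x)=\Theta(x)\prod_{n\ge1}(1-x^n)^9(1-x^{3n})^9 .
\]
\end{lemma}

\begin{proof}
For $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_0(3)$, the matrix $\left(\begin{smallmatrix}aI&bM\\cM^{-1}&dI\end{smallmatrix}\right)$ lies in $Sp(4,\mathbb Z)$. So $\chi_{10}(zM)$ is a modular form of weight $20$ for $\Gamma_0(3)$. It vanishes to order $3$ at $\infty$. It also vanishes to order $3$ at $0$, because $-(zM)^{-1}$ is $GL(2,\mathbb Z)$-equivalent to $-\frac1{3z}M$. Its quotient by $(\eta(z)\eta(3z))^{18}$ therefore lies in $M_2(\Gamma_0(3))=\mathbb C\,\Theta^2$. Comparing leading coefficients and taking square roots proves the lemma.
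\end{proof}

Let $t_0=2\sqrt2\pi/3$ and $r_0=e^{-t_0}<0.0518$. These are the values of $t_j$ and $r_j$ at $\Omega_B$. The function $\Phi(zM)$ is invariant under $x\mapsto\bar x$, so it is a function of
\[
u=\Re x,\qquad\rho=|x|^2 .
\]

\begin{lemma}\label{concave}
$\Phi(zM)$ is a strictly concave function of $(u,\rho)$ on the convex set $\mathcal K=\{u^2\le\rho\le r_0^2,\ \rho>0\}$.
\end{lemma}

\begin{proof}
With $t=-\frac12\log\rho$, Lemma \ref{eta} gives
\begin{align*}
\Phi={}&\tfrac52\log3+\big(5\log t-\tfrac32t\big)\\
&+\big(\log|1+6x|+18\log|1-x|+9\log|1+x|\big)+\Re Q(x),
\end{align*}
where
\[
Q=\log\frac{\Theta}{1+6x}+9\sum_{n\ge3}\log(1-x^n)+9\sum_{n\ge1}\log(1-x^{3n})=\sum_{n\ge3}Q_nx^n .
\]
We bound the second derivative of each part in a direction $(\dot u,\dot\rho)$.

For $t\ge t_0$, the first bracket contributes
\[
\frac{10/t-5/t^2-3}{4\rho^2}\,\dot\rho^2\le-6500\,\dot\rho^2 .
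\]
For real $c$, the second derivative of $\log|1+cx|=\frac12\log(1+2cu+c^2\rho)$ equals $-2c^2(\dot u+\frac c2\dot\rho)^2|1+cx|^{-4}$. So the second bracket contributes at most
\[
-24.3(\dot u+3\dot\rho)^2-29.4(\dot u-\tfrac12\dot\rho)^2-14.7(\dot u+\tfrac12\dot\rho)^2\le-68.4\,\dot u^2+2\cdot66\,|\dot u\dot\rho| .
\]

It remains to treat $Q$. We have $Q_3=-12$, and we claim that $|Q_n|\le9\cdot6.2^{n-3}$ for $n\ge4$. Write $\ll$ for coefficientwise majorization. The $n$-th coefficient of $\Theta$ is at most $6n$, so $\Theta/(1+6x)-1\ll7.1x^3/(1-6x)$. Hence
\[
\log\frac\Theta{1+6x}\ll\frac{7.1x^3}{1-6x-7.1x^3}\ll\frac{7.1x^3}{1-6.2x}.
\]
The rest of $Q$ has coefficient $-9$ for $n=4,5$, and a coefficient of modulus at most $18n$ for $n\ge6$. These are at most $1.9\cdot6.2^{n-3}$ in modulus, which proves the claim.

Next, $\Re x^n$ is $\frac n2$ times the coefficient of $Z^n$ in $-\log(1-2uZ+\rho Z^2)$. Differentiating twice and using $(1-2uZ+\rho Z^2)^{-2}\ll(1-r_0Z)^{-4}$, we see that the derivatives $\partial_u^2$, $\partial_u\partial_\rho$ and $\partial_\rho^2$ of $\Re x^n$ are bounded in modulus by
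\[
2n\binom{n+1}3r_0^{n-2},\qquad n\binom n3r_0^{n-3},\qquad2\binom n4r_0^{n-4}
\]
respectively. Summing against the bounds for $|Q_n|$ shows that $\Re Q$ contributes at most $52\,\dot u^2+2\cdot217\,|\dot u\dot\rho|+775\,\dot\rho^2$.

Altogether, the second derivative of $\Phi$ is at most
\[
-16.4\,\dot u^2+2\cdot283\,|\dot u\dot\rho|-5725\,\dot\rho^2 .
\]
This is negative for $(\dot u,\dot\rho)\neq0$, since $283^2<16.4\cdot5725$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Omega$ be a maximum point. By Theorems \ref{loc} and \ref{sym}, we may assume after a translation that $\Omega=zM$ with $|\Re z|\le\frac12$. As $\Omega$ is reduced, we have $3|z|^2=|\det\Omega|\ge1$ and $|2z\pm1|\ge1$. The first inequality gives $\Im z\ge\sqrt2/3$ when $|\Re z|\le\frac13$, and the second gives the same bound when $|\Re z|\ge\frac13$. Thus $(u,\rho)\in\mathcal K$.

At $\Omega_B$ we have $x=r_0e^{-2\pi i/3}\notin\mathbb R$, so $(u,\rho)$ are local coordinates on the symmetric locus there. By Lemma \ref{bolza}, the gradient of $\Phi$ with respect to $(u,\rho)$ vanishes at $(-r_0/2,r_0^2)\in\mathcal K$. By Lemma \ref{concave}, this is the only point of $\mathcal K$ where $\Phi$ is maximal. Hence $z=(\pm1+i\sqrt2)/3$. These two values are interchanged by $z\mapsto-1/(3z)$, so $\Omega$ is equivalent to $\Omega_B$. The value of the maximum is given by Lemma \ref{bolza}.
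\end{proof}

\appendix
\section{Applications}

\begin{proof}[Proof of Corollary \ref{geom}]
The determinant of the Laplacian in the Bergman metric is a constant multiple of $\|\chi_{10}\|^{1/6}$; see \cite{KKK}. This gives (1). By de Jong \cite{dJ},
\[
10\lambda=-20\log2\pi-\log\|\chi_{10}\|,
\]
which gives (2). The integral in (3) equals $2\det G$, so (3) follows from (\ref{thomae}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{height}]
In genus two the height has the decomposition
\[
[K:\mathbb Q]\,h_F(X)=\tfrac1{10}\log N\mathfrak D+\sum_{\sigma:K\to\mathbb C}\lambda(X_\sigma);
\]
see \cite{dJ} and the references there. It remains to apply Corollary \ref{geom}-(2) to each $X_\sigma$. Equality holds exactly when every $X_\sigma$ is the Bolza curve.
\end{proof}

Finally, consider Faltings' invariant $\delta$. Let $H$ be the mean of $\log\|\theta\|$ over the Jacobian. Bost's formula (see \cite{BMM,dJ}) reads
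\[
\delta=-16\log2\pi-\log\|\chi_{10}\|-4H .
\]
The mean of $\|\theta\|^2$ is $\frac12$, so $H<-\frac12\log2$ by Jensen's inequality. Theorem \ref{main} now gives
\[
\delta>35\log2+14\log\pi-20\log\gamma>-17.37
\]
for every compact Riemann surface of genus two.

\end{document}
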